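\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{\scshape{Definition}}

\newcommand\Z{{\mathbb Z}}
\newcommand\Y{{\mathcal Y}}
\newcommand\RR{{\mathcal R}}
\newcommand\M{{\mathcal M}}

\title{Tree languages and co-context-free wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Co-context-free groups, wreath products, tree languages, growth, Thompson's group $V$}
\subjclass[2020]{20F10, 20E22, 68Q45}

\begin{document}

\begin{abstract}
We study groups whose co-word problem is context-free, by exchanging subtrees of derivation trees. We prove that if a wreath product $C\wr T$ with $C\neq1$ is such a group, then $T$ has no one-ended subgroup. This settles the wreath product conjecture of Holt, Rees, R\"over and Thomas for all accessible $T$, in particular for all finitely presented and all torsion-free $T$. We also prove that a co-context-free group is virtually abelian or contains a free subsemigroup, so that it cannot have intermediate growth.
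\end{abstract}

\maketitle

\section{Introduction}
A finite automaton reading a tree cannot distinguish two subtrees on which it is in the same state, so either may be replaced by the other. Bartholdi and Noce~\cite{BN} applied this remark to portraits of tree isometries: the discrepancies between exchangeable subtrees generate a subgroup, and this subgroup is branching. We apply it to the derivation trees of a grammar.

\subsection{Context-free languages}
Let $G$ be a group with a finite symmetric generating set $\Sigma$. The words that evaluate to $1$ form the \emph{word problem} of $G$, and the other words form its \emph{co-word problem}. Muller and Schupp~\cite{MS}, together with Dunwoody~\cite{Dun}, showed that the word problem is context-free exactly when $G$ is virtually free.

Holt, Rees, R\"over and Thomas~\cite{HRRT} call $G$ \emph{co-context-free} if its co-word problem is context-free. This property does not depend on $\Sigma$, and it passes to finitely generated subgroups, finite extensions and finite direct products. Lehnert and Schweitzer~\cite{LS} proved it for Thompson's group $V$. According to a conjecture of Lehnert, every co-context-free group embeds in $V$; see~\cite{BMN}.

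Few obstructions are known. Parikh's theorem excludes the polycyclic groups that are not virtually abelian~\cite{HRRT}, and Bishop, Bodart, Issini and Perego~\cite{BBIP} bound the orders of torsion elements in terms of their length. Subgroups of $V$ are understood much better, because they come with an action on the Cantor set. The finitely generated ones were recently characterized through context-free Schreier graphs by Bodart, D'Angeli, Perego and Rodaro~\cite{BDPR}; see also Jaspars~\cite{Jas}. A context-free grammar, on the other hand, is non-deterministic, and does not come with any action of the group.

\subsection{Wreath products}
We write $C\wr T=(\bigoplus_TC)\rtimes T$ for the restricted wreath product. If $C$ is co-context-free and $T$ is finitely generated and virtually free, then $C\wr T$ is co-context-free~\cite{HRRT}. The same paper conjectures the converse: \emph{if $C\neq1$ and $C\wr T$ is co-context-free, then $T$ is virtually free}. The closest earlier result is Corwin's theorem~\cite{Cor} that $\Z\wr\Z^2$ does not embed in $V$. As far as we know, the conjecture was open even for $T=\Z^2$.

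One-ended groups are always taken to be finitely generated. A finitely generated group is \emph{accessible} if it is the fundamental group of a finite graph of groups whose edge groups are finite and whose vertex groups are finite or one-ended. Finitely presented groups are accessible~\cite{Dun}, and so are finitely generated groups whose finite subgroups have bounded order~\cite{Lin}.

\subsection{Main results and their consequences}

\begin{theorem}[= Theorem~\ref{thm:wreath}]\label{thmA}
Let $C$ be a non-trivial group. If $C\wr T$ is co-context-free, then $T$ has no one-ended subgroup.
\end{theorem}

\begin{theorem}[= Theorem~\ref{thm:growth}]\label{thmB}
A co-context-free group is virtually abelian or contains a free semigroup of rank two.
\end{theorem}

For subgroups of $V$, the alternative of Theorem~\ref{thmB} is, to our knowledge, due to~\cite{BDPR}. We deduce:

\begin{corollary}\label{corC}
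Let $C$ be a non-trivial group and let $T$ be accessible. Then $C\wr T$ is co-context-free if and only if $C$ is co-context-free and $T$ is virtually free.
\end{corollary}

Thus $\Z\wr\Z^2$, $(\Z/2)\wr\Z^2$ and $(\Z/2)\wr((\Z/2)\wr\Z)$ are not co-context-free. We point out that one case of the conjecture is not covered: $T$ could be an inaccessible group without one-ended subgroups. Such a group would be infinitely presented and would have arbitrarily large finite subgroups.

\begin{corollary}\label{corD}
Let $C$ be a non-trivial finitely generated subgroup of $V$ and let $T$ be accessible. Then $C\wr T$ embeds in $V$ if and only if $T$ is virtually free.
\end{corollary}

\begin{corollary}\label{corE}
No group of intermediate growth is co-context-free.
\end{corollary}

The proofs first extract an action from the grammar. Exchanging subtrees produces submonoids of $G$, which play the role of the subgroup in~\cite{BN}, and $G$ acts faithfully on the cosets of their groups of units. In this action one-ended subgroups have infinite stabilizers, and a generator of infinite order has finitely many ``attractors'' and ``repellers''. The first fact adapts the triangulations of~\cite{MS}. The second is modelled on the dynamics of $V$ as used by Bleak and Salazar-D\'iaz~\cite{BS} and by Corwin. The use of uniformly non-trivial stabilizers to constrain actions of wreath products goes back to Le Boudec and Matte Bon~\cite{LBMB}.

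Section~\ref{sec:trees} contains the combinatorics of derivation trees. In Section~\ref{sec:ample} we construct the monoids and establish the two facts above. Theorems~\ref{thmA} and~\ref{thmB} and the corollaries are proved in Section~\ref{sec:main}.

\section{Derivation trees}\label{sec:trees}
In this section and the next, $G$ is a non-trivial co-context-free group and $\Sigma$ is a finite symmetric generating set. We fix a grammar for the co-word problem in Chomsky normal form. Its non-terminals are called \emph{states}, and there are $k$ of them. For a state $q$, let $S_q\subseteq G$ be the set of values of the words derived from $q$. For the initial state this set is $G\setminus\{1\}$.

By a \emph{monoid} we always mean a submonoid $P$ of $G$. We write $P^\times=P\cap P^{-1}$ for its group of units, and $P^g=g^{-1}Pg$.

\subsection{Walks and defects}
A \emph{walk} $u$ of length $|u|=\ell$ is a sequence of \emph{vertices} $x_0,\dots,x_\ell\in G$ with $x_{i-1}^{-1}x_i\in\Sigma$. These letters form its \emph{label}, and the indices $0,\dots,\ell$ are its \emph{positions}. The group $G$ acts on walks by left translation. Closed walks are assumed non-empty, and $u^N$ denotes the closed walk $u$ repeated $N$ times.

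A \emph{tree over} a walk is a derivation tree of its label, with any state at the root. We view it as a binary tree whose leaves are the steps of the walk, so that each node spans a subwalk. A \emph{forest over} a walk is a subdivision into consecutive subwalks, with a tree over each. The ends of these subwalks are the \emph{junctions} of the forest.

\begin{dfn}[Defects]
Let $\nu$ be a node with state $q$, spanning a subwalk from the vertex $x$ to the vertex $y$. Its \emph{chord} is $(x,q,y)$, and its \emph{defect} is $Z(\nu)=xS_qy^{-1}$. For a monoid $P$, a \emph{$P$-forest} is a forest all of whose defects are contained in $P$.
\end{dfn}

The defect records how the end of the walk can move when the subtree at $\nu$ is exchanged. If $\nu$ has children $\nu_1,\nu_2$, then
\begin{equation}\label{eq:defect}
1\in Z(\nu_1)\cap Z(\nu_2)\qquad\text{and}\qquad Z(\nu_1)Z(\nu_2)\subseteq Z(\nu).
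\end{equation}
In particular, defects increase towards the root.

For a monoid $P$, let $\Gamma_P$ be the graph on $P^\times\backslash G$ that joins $P^\times x$ to $P^\times y$ whenever $1\in xS_qy^{-1}\subseteq P$ for some $q$. Every node of a $P$-forest gives an edge of $\Gamma_P$, possibly a loop.

\begin{lem}\label{lem:degree}
Every vertex of $\Gamma_P$ has at most $2k$ neighbours.
\end{lem}
\begin{proof}
Suppose that $(x,q,y)$ and $(x',q,y')$ both satisfy the condition. Since $x'^{-1}y'\in S_q$, we have $(xx'^{-1})(y'y^{-1})\in P$, and symmetrically $(x'x^{-1})(yy'^{-1})\in P$. Hence $xx'^{-1}\in P^\times$ if and only if $yy'^{-1}\in P^\times$. Each state therefore contributes the graph of a partial bijection.
\end{proof}

\subsection{Pumps}
Let $\nu'$ be a proper descendant of $\nu$. The span of $\nu$ consists of a \emph{left flank}, the span of $\nu'$, and a \emph{right flank}; one of the flanks may be a single position. We call $(\nu,\nu')$ a \emph{pump} if the two nodes have the same chord. Pumps are found by the argument of Ogden's lemma~\cite{Ogd}.

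\begin{lem}\label{lem:ogden}
Colour the nodes of a tree with $\kappa$ colours, and mark at least $4^{3\kappa+2}$ nodes with non-overlapping spans. Then there are a node $\nu$ and a proper descendant $\nu'$ of the same colour, such that one flank contains three marked nodes and lies in the shortest subwalk containing all marked nodes.
\end{lem}
\begin{proof}
Descend from the root, always to a child containing at least half of the remaining marked nodes, until only one remains. At least $2(3\kappa+2)$ times the other child also contains a marked node. By symmetry we may assume that at least $3\kappa+2$ times this other child is the left one. Discard the first node at which this happens. The left ends of the others lie between marked nodes, and four of them have the same colour. Take the first and the last of these four.
\end{proof}

\begin{dfn}[Anchored monoids]
The monoids \emph{anchored at} $x\in G$ are
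\[x\{g:gS_q\subseteq S_q\}x^{-1}\qquad\text{and}\qquad x\{g:S_qg\subseteq S_q\}x^{-1},\]
where $q$ ranges over the states. A monoid is \emph{anchored in} $D\subseteq G$ if it is anchored at some $x\in D$.
\end{dfn}

Anchored monoids fall into at most $2k$ conjugacy classes, and only finitely many are anchored in a given finite set.

\begin{lem}\label{lem:pump}
Consider a non-empty flank of a pump $(\nu,\nu')$, and suppose that the opposite flank visits at most $e$ vertices. Then there are a monoid $P\subseteq Z(\nu)$ and a $P$-forest over the given flank, such that $P$ is anchored at every junction and the junctions lie in at most $ke$ cosets $P^\times x$.
\end{lem}
\begin{proof}
By~\eqref{eq:defect}, all nodes on the path from $\nu$ to $\nu'$ have the same defect $Z$. Suppose the given flank is the left one, and put $P=\{g:gZ\subseteq Z\}$. Since $1\in Z$, we have $P\subseteq Z$. The subtrees hanging to the left of the path form a forest over the flank, and it is a $P$-forest by~\eqref{eq:defect}.

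Each junction $x$ is the left end of a node on the path, with chord $(x,q,y)$ say. Then $Z=xS_qy^{-1}$, so $P$ is anchored at $x$. If another node on the path has chord $(x',q,y)$, then $x'x^{-1}Z=Z$, so $P^\times x=P^\times x'$. There are at most $ke$ pairs $(q,y)$. For the right flank, argue in the same way with $P=\{g:Zg\subseteq Z\}$.
\end{proof}

\begin{dfn}[Parsing]
Let $n\ge2$. A monoid $P$ \emph{$n$-parses} a closed walk $u$ if some power of $u$ has a subwalk of length at least $2|u|$ carrying a $P$-forest such that
\begin{itemize}
\item the junctions lie in at most $n$ cosets $P^\times x$;
\item the forest is a single tree, or $P$ is anchored at every junction.
\end{itemize}
\end{dfn}

Note that $P$ $n$-parses $xu$ if and only if $P^x$ $n$-parses $u$. We may and shall assume that \emph{the subwalk lies in $u^5$ and contains a copy of $u$}. Indeed, if some node has length at least $2|u|$, keep only a minimal such node. Otherwise keep the shortest initial sequence of trees of total length at least $2|u|$. In both cases the length becomes less than $4|u|$.

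\subsection{Gadgets}
We now build long walks over which every forest has to parse prescribed closed walks.

A \emph{list of $m$ gadgets} consists of closed walks $v_1,\dots,v_{3m}$, non-empty walks $w_a$ from $1$ to the start of $v_a$, and integers
\[n_a\ge k\max(2,|v_1|,\dots,|v_{a-1}|).\]
The indices $3i-2,3i-1,3i$ \emph{belong to} the $i$th gadget, and $D_i$ is the finite set of vertices of the corresponding walks $v_a,w_a$. Given exponents $J,N_1,\dots,N_{3m}$, put
\[c_i=\Bigl(\prod_{a=3i-2}^{3i}w_a\,v_a^{N_a}\,w_a^{-1}\Bigr)^J.\]
A \emph{frame} is a closed walk with $m$ chosen positions, at vertices $x_1,\dots,x_m$. We \emph{fill} it by inserting $x_ic_i$ at the $i$th of these positions. The occurrences of $x_iv_a^{N_a}$ in the resulting walk and its powers are the \emph{blocks of type $a$}. Distinct blocks have no position in common.

\begin{prop}\label{prop:gadget}
For every list of gadgets and every frame, the exponents can be chosen so that the filled frame $U$ has the following property. Consider a forest over a subwalk of $U^5$ that contains a copy of $x_ic_i$. Then, for some $a$ belonging to the $i$th gadget, one of the following holds:
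\begin{enumerate}[label=(\roman*)]
\item some defect of the forest contains a monoid that is anchored in $x_iD_i$ and $n_a$-parses $x_iv_a$;
\item the forest has at least two trees and a junction in $x_iD_i$, and some block of type $a$ contains either a node of length at least $2|v_a|$, or two junctions at least $2|v_a|$ steps apart.
\end{enumerate}
\end{prop}
\begin{proof}
The number of vertices of $U$, and hence the number of possible chords, does not depend on the exponents. We choose $J$ large in terms of this number. We then choose $N_{3m},\dots,N_1$ in this order, each large in terms of all previous choices. Suppose that neither (i) nor (ii) holds.

Consider a block that is contained in the subwalk and whose type $a$ belongs to the $i$th gadget. Since (ii) fails, its junctions lie in an interval of length less than $2|v_a|$. So at least $(N_a-3)/2$ consecutive copies of $x_iv_a$ lie under one tree. Mark the first step of each of them. Cut $U^5$ into pieces, namely the blocks of type at most $a$ and the remaining single steps. The number of pieces does not depend on $N_1,\dots,N_a$. Colour each node by its chord and, for each of its two ends, by a piece containing that end.

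Lemma~\ref{lem:ogden} gives a pump with one flank inside our block and of length at least $2|v_a|$, and with the opposite flank inside one piece. If this piece is not a block of type $a$, it has at most $n_a/k$ vertices, and Lemma~\ref{lem:pump} gives (i). Hence either our block contains a node of length at least $2|v_a|$, which we call an \emph{ear}, or some node has one end in our block and the other end in another block of type $a$.

We claim that many blocks contain ears. Number from left to right, by $1,\dots,s$, the blocks of the $i$th gadget that meet the subwalk. Then $s\ge3J$, and the types repeat with period $3$. Join two different numbers if some node has its ends in the corresponding blocks and these have the same type. The edges have lengths divisible by $3$, and as intervals they are nested or have disjoint interiors. Take a maximal acyclic subgraph. None of its edges is covered by the smaller edges that it contains, so these leave at least three unit intervals of it uncovered. The subgraph therefore has fewer than $s/3$ edges, and at least $s/3$ numbers are isolated. At most two blocks are not contained in the subwalk, so at least $J-2$ blocks contain ears. Mark one ear in each.

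As (ii) fails, the part of each copy of $x_ic_i$ in the subwalk lies under a single tree. One of these parts contains at least $(J-2)/5$ marked ears. Colouring nodes by their chords, we get from Lemma~\ref{lem:ogden} a pump with a flank that lies in this copy and contains an ear. The monoid given by Lemma~\ref{lem:pump} is anchored in $x_iD_i$ and contains the defect of the ear. It therefore $2$-parses the corresponding $x_iv_a$, and (i) holds after all.
\end{proof}

From now on, frames are filled with such exponents. It will be important that the sets $D_i$ are fixed before the frame is chosen.

\section{Ample monoids}\label{sec:ample}

\subsection{Forced families}
\begin{dfn}[Forced families]
Let $\Phi$ be a set of monoids that is closed under passing to larger monoids. An \emph{$n$-witness} for $\Phi$ is a closed walk such that every monoid that $n$-parses it lies in $\Phi$. We call $\Phi$ \emph{forced} if it has an $n$-witness for every $n\ge2$.
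\end{dfn}

The set of all monoids is forced. A gadget in a list is a \emph{gadget for $\Phi$} if $v_a$ is an $n_a$-witness for $\Phi$ for each of its three indices $a$. If $\Phi$ is forced, then every list can be extended by a gadget for $\Phi$, with the new $n_a$ as large as we like. Case (ii) of Proposition~\ref{prop:gadget} cannot occur for a single tree, so we have the following.

\begin{lem}\label{lem:node}
Suppose that the $i$th gadget is a gadget for $\Phi$. If a tree lies over a subwalk of $U^5$ containing a copy of $x_ic_i$, then the defect of its root contains a monoid $P$ with $P^{x_i}\in\Phi$.\qed
\end{lem}

\begin{prop}\label{prop:forced}
Forced families have the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\Phi$ is forced and $g\neq1$, then some member of $\Phi$ does not contain $g$.
\item If $\Phi_1,\dots,\Phi_m$ are forced, there are finite sets $\RR_i\subseteq\Phi_i$ of anchored monoids such that, for all $x_1,\dots,x_m\in G$, the family
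\[\{P:\text{for each $i$, the monoid $P^{x_i}$ contains a member of $\RR_i$}\}\]
is forced. In particular, finite intersections of forced families are forced.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take a frame that goes from $g$ to $1$ and back, and fill it at $1$ with a gadget for $\Phi$. The subwalk from $g$ to the end of the gadget has its label in the co-word problem. So it carries a tree whose root has defect $G\setminus\{g\}$. Apply Lemma~\ref{lem:node}.

(ii) Fix a list of gadgets for $\Phi_1,\dots,\Phi_m$, and let $\RR_i$ consist of the members of $\Phi_i$ anchored in $D_i$. Given $x_1,\dots,x_m$ and $n$, extend the list by $m$ more gadgets for $\Phi_1,\dots,\Phi_m$, with all new $n_a\ge n$. Fill a frame with chosen vertices $x_1,\dots,x_m,x_1,\dots,x_m$. We show that the result $U$ is an $n$-witness.

Suppose that $P$ $n$-parses $U$, and apply Proposition~\ref{prop:gadget} to gadget number $m+i$. In its case (i) a submonoid of $P$ $n_a$-parses $x_iv_a$, and in its case (ii) $P$ itself does. Either way $P^{x_i}\in\Phi_i$. Now apply it to gadget number $i$. In case (i), $P^{x_i}$ contains a member of $\RR_i$. In case (ii), $P^{x_i}$ is anchored in $D_i$, so it is itself a member of $\RR_i$.
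\end{proof}

\begin{dfn}[Ample monoids and chains]
A monoid is \emph{ample} if it lies in every forced family, and $\Y$ denotes the set of ample monoids. An increasing sequence of monoids is an \emph{ample chain} if every forced family contains one of its terms.
\end{dfn}

The union of an ample chain is ample, and an ample monoid is a constant ample chain. We view monoids as points of the compact space $2^G$.

\begin{lem}\label{lem:ample}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The set $\Y$ is compact and invariant under conjugation. It meets every closed set of monoids that meets all forced families. The intersection of its members is $\{1\}$.
\item For every ample chain there is an $n$ such that each closed walk is $n$-parsed by a submonoid of some term.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Proposition~\ref{prop:forced}(ii), every forced family contains a closed forced family, and the closed forced families are stable under finite intersections. They are also stable under conjugation, and their intersection is $\Y$. The first two assertions follow by compactness. For the last one, use the closed set $\{P:g\notin P\}$ and Proposition~\ref{prop:forced}(i).

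(ii) The family of monoids that are contained in no term is closed under passing to larger monoids. It misses the chain, so it is not forced. Hence for some $n$ it has no $n$-witness.
\end{proof}

\subsection{One-ended subgroups}
Call a connected graph of bounded degree \emph{thick} if it has one end and the following holds. There are finite connected sets $W$, with $m$ rays that start in $W$ and are otherwise disjoint from $W$ and from each other, for which $m^2/\#W$ is arbitrarily large.

The square grid is thick: take for $W$ a horizontal segment. A one-ended graph of bounded degree is also thick if there is $c>0$ such that the outer vertex boundary of every finite set $\Omega$ satisfies
\begin{equation}\label{eq:iso}
\#\partial\Omega\ge c\,(\#\Omega)^{2/3}.
\end{equation}
Indeed, Menger's theorem then gives $m\ge c\,(\#W)^{2/3}$ for every $W$. A finitely generated group that is not virtually $\Z^d$ with $d\le2$ has at least cubic growth~\cite{Gro,DW}, so its Cayley graphs satisfy~\eqref{eq:iso} by~\cite{CSC}. Having one end and satisfying~\eqref{eq:iso} are both invariant under quasi-isometries of graphs of bounded degree.

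\begin{prop}\label{prop:thick}
Let $P$ be ample and let $K\le G$ be finitely generated. If the Schreier graph $O$ of $K\cap P^\times$ in $K$ is thick, then $K\cap P^\times$ contains a free group of rank two.
\end{prop}
\begin{proof}
View the vertices of $O$ as points of $P^\times\backslash G$. Write the generators of $K$ as non-empty words of length at most $d$ over $\Sigma$. Define a graph $\Gamma'$ on the vertices of $O$ by joining $y$ to $y'$ if $yg$ and $y'g'$ are equal or adjacent in $\Gamma_P$, for some $g,g'$ of length at most $d$. It contains the edges of $O$, and it has bounded degree by Lemma~\ref{lem:degree}.

Consider a closed path in $O$ whose label is trivial in $K$. Lift it to $K$, expand it to a closed walk in $G$, and parse this walk using Lemma~\ref{lem:ample}(ii). Round each position down to the last position that comes from the original path. We obtain a constant $n'$, independent of the path, with the following property.
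\begin{itemize}
\item[$(*)$] There is a forest spanning at least two periods of the path, in which the ends of every node are equal or adjacent in $\Gamma'$, and whose junctions occupy at most $n'$ vertices of $O$.
\end{itemize}

Take $W$ and $m$ rays as in the definition of thickness, and let $W'$ be the $n'$-neighbourhood of $W$ in $\Gamma'$. Say that two rays \emph{clash} if they contain vertices of $W'\setminus W$ that are adjacent in $\Gamma'$. There are $O(\#W)$ clashing pairs, and they lie in $O(m\,\#W)$ triples. If $m^2/\#W$ is large, we therefore find rays $\rho_1,\rho_2,\rho_3$ no two of which clash. Since $O$ has one end, there are paths $\pi_1,\pi_2,\pi_3$ with a common start in $W$ and a common end outside $W'$, such that $\pi_i$ runs first in $W$, then along $\rho_i$, and then outside $W'$.

Let $\Theta$ be the graph made of three paths $\theta_0,\theta_i,\theta_\infty$ of length two, for $i=1,2,3$. Send $W$ to $\theta_0$, send $\rho_i\cap(W'\setminus W)$ to $\theta_i$, and send the complement of $W'$ to $\theta_\infty$. This map is defined on the three paths $\pi_i$, and it takes $\Gamma'$-adjacent vertices to equal or adjacent vertices.

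Suppose that $K\cap P^\times$ contains no free group of rank two. The labels of $\pi_1\pi_3^{-1}$ and $\pi_2\pi_3^{-1}$ lie in a conjugate of this group, so they satisfy a relation. Hence there is a closed path
\[\pi_{i_1}\pi_{i_2}^{-1}\cdots\pi_{i_{2r-1}}\pi_{i_{2r}}^{-1},\qquad r\ge1,\]
whose label is trivial in $K$ and whose cyclically consecutive indices are distinct. Apply $(*)$ to it, map the spanned subpath to $\Theta$, and lift to the universal cover of $\Theta$. The successive $\pi_i^{\pm1}$ go to successive segments of length two of a geodesic line, and at least three of them are complete. So the first and last junctions lift to points at distance at least $6$.

On the other hand, the ends of every node lift to points at distance at most $1$. Indeed, by induction the distance is at most $2$, and two points at distance $2$ have distinct non-adjacent images in $\Theta$. The junctions form a connected subset of $\Gamma'$ with at most $n'$ vertices, so they miss $W$ or miss the complement of $W'$. They therefore trace a path in the star $\Theta\setminus\{\theta_0\}$ or in the star $\Theta\setminus\{\theta_\infty\}$, and their lifts trace a lift of this path. The first and last are then at distance at most $2$, a contradiction.
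\end{proof}

\begin{cor}\label{cor:infinite}
Let $K\le G$ be one-ended. For every $s$ there is a finite set $F\subseteq K$ such that $\#(F\cap P^\times)\ge s$ for all $P\in\Y$.
\end{cor}
\begin{proof}
By compactness it suffices to show that each $K\cap P^\times$ is infinite. If $K$ is virtually $\Z^2$, replace it by $\Z^2$. Then the Schreier graph of every finite subgroup of $K$ is thick, and Proposition~\ref{prop:thick} applies.
\end{proof}

\subsection{Attractors and repellers}\label{ss:dynamics}
Fix $t\in\Sigma$ of infinite order. A monoid $P$ is \emph{elliptic} if $P^\times\cap\langle t\rangle\neq1$. Equivalently, it contains both a positive and a negative power of $t$.

Let $\M$ be the finite set of monoids generated by the sets $S_qt^{-d}$, where $q$ is a state and $d$ is the least or the greatest integer with $t^d\in S_q$, when it exists. Let $d_0$ bound all these $|d|$. Call $M\in\M$ \emph{attracting} if $t^aMt^{-a}\subseteq M$ for some $a>0$, and \emph{repelling} if $t^{-a}Mt^a\subseteq M$ for some $a>0$. Choose $p>0$ that can serve as $a$ in all these cases. For $0\le r<p$ we obtain finitely many increasing chains
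\[A_h=t^{-ph-r}Mt^{ph+r}\quad(M\text{ attracting}),\qquad R_h=t^{ph+r}Mt^{-ph-r}\quad(M\text{ repelling}),\]
indexed by $h\in\Z$. The union of each chain is normalized by $t^p$. If the union is elliptic, so is every term, because the terms are conjugate under powers of $t$.

\begin{dfn}[Attractors and repellers]
The ample chains among the $(A_h)$ are the \emph{attractors}, and the ample chains among the $(R_h)$ are the \emph{repellers}. A monoid is \emph{attracted} if it contains a term of an attractor.
\end{dfn}

Each of the remaining chains misses some forced family. We fix one forced family $\Phi_0$ that they all miss.

A \emph{stretch} is a subwalk labelled by a positive power of $t$, in which case it is \emph{rising}, or by a negative power, in which case it is \emph{falling}. Put $\ell_0=4^{363k+2}$. A \emph{segment} is a subwalk of length $\ell_0$ of a stretch.

\begin{lem}\label{lem:segment}
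Consider a tree whose defects lie in a non-elliptic monoid. In the underlying walk, distinguish at most ten disjoint stretches with vertices in $\langle t\rangle$, and let $\sigma$ be a segment of one of them. Then there is a node $\nu$ with one end in $\sigma$ for which one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item the other end lies outside the distinguished stretches;
\item the two ends lie in distinguished stretches of opposite directions, at vertices $t^i,t^j$ with $|i-j|\le d_0$, and $Z(\nu)$ generates $t^iMt^{-i}$ for some $M\in\M$. Here $M$ is attracting if the left end $t^i$ is on a rising stretch, and repelling if it is on a falling stretch.
\end{enumerate}
\end{lem}
\begin{proof}
Mark the steps of $\sigma$. Colour each node by its state and, for each end, by the distinguished stretch containing it, if there is one. There are at most $121k$ colours, so Lemma~\ref{lem:ogden} gives nodes $\nu,\nu'$ with a non-empty flank in $\sigma$. If (i) fails, both flanks lie in distinguished stretches. Let $t^\alpha$ and $t^\beta$ be the labels of the left and right flanks, let $(t^i,q,t^j)$ be the chord of $\nu$, and put $d=j-i$.

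Whenever $t^e\in S_q$ we have $t^{e-d}\in Z(\nu)$. As $Z(\nu)$ lies in a non-elliptic monoid, $d$ is the least or the greatest such $e$. Now $t^\alpha S_qt^\beta\subseteq S_q$, so $t^{d+\alpha+\beta}\in S_q$, while $\nu'$ shows that $t^{d-\alpha-\beta}\in S_q$. Hence $\beta=-\alpha\neq0$. The monoid $M$ generated by $S_qt^{-d}$ then satisfies $t^\alpha Mt^{-\alpha}\subseteq M$, and $Z(\nu)=t^i(S_qt^{-d})t^{-i}$.
\end{proof}

\begin{prop}\label{prop:northsouth}
For every $h$, the monoids that are elliptic, or attracted, or contain the term $R_h$ of some repeller form a forced family.
\end{prop}
\begin{proof}
Fix $n$ and a list of two gadgets for $\Phi_0$. Let $\ell$ be a large multiple of $p$. Take the frame that rises from $1$ to $t^\ell$ and falls back, and fill it at $x_1=1$ and $x_2=t^\ell$. Suppose that a non-elliptic monoid $P$ $n$-parses the result $U$. Distinguish the ten stretches of $U^5$ that come from the frame.

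The cosets $P^\times t^i$ are distinct. So a complete rising stretch under the forest contains at most $n$ junctions. It also contains at most $2k(\#D_1+\#D_2)$ vertices that are adjacent in $\Gamma_P$ to a vertex of a gadget. Since $\ell$ is large, the upper half of this stretch contains a segment that avoids all of these. Lemma~\ref{lem:segment} gives a node $\nu$ as in its case (ii), with $i\ge\ell/2-d_0$ and $t^iMt^{-i}\subseteq P$.

If the left end of $\nu$ is on a rising stretch, then $\nu$ spans a copy of $t^\ell c_2$. Lemma~\ref{lem:node} gives $t^{i-\ell}Mt^{\ell-i}\in\Phi_0$. By the choice of $\Phi_0$, and since $p$ divides $\ell$, the monoid $t^iMt^{-i}$ is a term of an attractor.

If the left end is on a falling stretch, then $\nu$ spans a copy of $c_1$, so $t^iMt^{-i}\in\Phi_0$. This monoid is then the term of index $\lfloor i/p\rfloor$ of a repeller, and the index is at least $h$ when $\ell$ is large.
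\end{proof}

The next result says that, seen from an ample chain, all but finitely many $t$-orbits are elliptic or attracted.

\begin{prop}\label{prop:lines}
Let $(P_h)$ be an ample chain with union $L$. The elements $g\in G$ for which no $P_h^g$ is elliptic or attracted lie in finitely many double cosets $L^\times g\langle t\rangle$.
\end{prop}
\begin{proof}
Let $g_0,\dots,g_r$ be such elements, in distinct double cosets. The cosets $L^\times g_it^j$ are then pairwise distinct. Take $n$ from Lemma~\ref{lem:ample}(ii), and fix a list of two gadgets for $\Phi_0$. For a multiple $\ell$ of $p$, put $V_i=\{L^\times g_it^j:0\le j\le\ell\}$. We claim that for each $i\ge1$ the graph $\Gamma_L$ has at least $\ell/(\ell_0+1)-O(1)$ edges between $V_0$ and $V_i$, as $\ell\to\infty$. By Lemma~\ref{lem:degree}, this gives $r\le2k(\ell_0+1)$.

Take the frame that rises from $g_0$ to $g_0t^\ell$, falls back, follows a fixed walk to $g_i$, rises to $g_it^\ell$, falls back, and returns to $g_0$. Fill it at $g_0t^\ell$ and $g_it^\ell$. Parsing the result $U$ gives a $P_h$-forest, for some $h$, whose junctions lie in at most $n$ cosets of $L^\times$. The stretches of $U^5$ that come from the frame form two \emph{sides} of ten stretches each, one in $g_0\langle t\rangle$ and one in $g_i\langle t\rangle$.

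Call a node a \emph{valley} if its left end is on a falling stretch and its right end is on a rising stretch of the same side. A valley spans a complete rising stretch of the other side. If there are valleys, choose a minimal one, replace the forest by the subtree at this node, and let $\tau$ be such a stretch. If there are none, let $\tau$ be any complete rising stretch under the forest. In both cases no valley of the forest has an end in $\tau$.

Let $g\in\{g_0,g_i\}$ be the start of $\tau$, and let $\sigma$ be a segment of $\tau$ without junctions. Translate by $g^{-1}$ and apply Lemma~\ref{lem:segment}, distinguishing the side of $\tau$. In its case (ii) the node is not a valley, so it spans a copy of the gadget at $gt^\ell$. As in the previous proof, $P_h^g$ would be attracted. Therefore case (i) holds.

So some node joins $\sigma$ to the other side, to a gadget, or to the connecting walk. The gadgets and the connecting walk have $O(1)$ vertices, and by Lemma~\ref{lem:degree} only $O(1)$ vertices of $\tau$ are adjacent to them. Since $\tau$ contains $\lfloor\ell/(\ell_0+1)\rfloor$ disjoint segments and at most $n$ junctions, the claim follows.
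\end{proof}

\section{Main results}\label{sec:main}
\noindent We begin with Theorem~\ref{thmB}, which supplies the element of infinite order needed for Theorem~\ref{thmA}.

\begin{thm}\label{thm:growth}
A co-context-free group that contains no free semigroup of rank two is virtually abelian.
\end{thm}
\begin{proof}
Let $G\neq1$ be such a group. We first recall why no subgroup $H$ is conjugate to a proper subgroup of itself. Suppose that $gHg^{-1}<H$, and pick $z\in H\setminus gHg^{-1}$. A word of length $n$ in $g$ and $zg$ has its value in $(gHg^{-1})g^n$ or in $z(gHg^{-1})g^n$, according to its first letter. So distinct words of the same length have distinct values, and this implies that $g$ and $zg$ generate a free semigroup.

Call a subgroup \emph{anchored} if it is the group of units of an anchored monoid. Its \emph{height} is the greatest number of terms in a strictly decreasing sequence of anchored subgroups starting with it. By the previous paragraph, heights are at most $2k$. Call a subgroup \emph{almost normal} if it has finitely many conjugates. The set $\mathcal H$ of almost normal anchored subgroups is finite.

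Let $\Phi$ be forced. Say that an anchored monoid $R$ is \emph{$j$-good} if it is conjugate to a member of $\Phi$, and $R^\times$ is almost normal or has height at least $j$. Let $\Psi_j$ be the family of monoids that contain a $j$-good monoid. We show by induction that $\Psi_j$ is forced. For $j=1$ this follows from Proposition~\ref{prop:forced}(ii).

Suppose that $\Psi_j$ is forced. Proposition~\ref{prop:forced}(ii) yields finite sets $\RR_1,\RR_2$ of $j$-good monoids such that, for every $x\in G$, the family
\[\Xi_x=\{P:P\supseteq R_1\cup xR_2x^{-1}\text{ for some }R_1\in\RR_1,\ R_2\in\RR_2\}\]
is forced. A group is not a finite union of cosets of subgroups of infinite index~\cite{Neu}. So we can choose $x$ with $R_1^\times\neq xR_2^\times x^{-1}$ for all pairs in which $R_2^\times$ is not almost normal. Let $R\in\Xi_x$ be anchored, and let $R_1,R_2$ be as in the definition of $\Xi_x$. If $R_1^\times$ or $R_2^\times$ is almost normal, then $R\in\Psi_{j+1}$. Otherwise $R^\times$ contains two distinct anchored subgroups of height at least $j$, so $R$ is itself $(j+1)$-good. The monoids containing an anchored member of $\Xi_x$ form a forced family, again by Proposition~\ref{prop:forced}(ii). Hence $\Psi_{j+1}$ is forced.

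Now let $g\neq1$, and apply Proposition~\ref{prop:forced}(i) to $\Psi_{2k+1}$. We find that $\Phi$ has a member whose group of units $H$ lies in $\mathcal H$, with $g$ outside the normal core of $H$. Since $\mathcal H$ is finite and forced families are stable under finite intersections, one $H$ works for all $\Phi$. The monoids with group of units $H$ form a closed set, so $H=P^\times$ for some ample $P$, by Lemma~\ref{lem:ample}(i).

By Proposition~\ref{prop:thick}, the Schreier graph of $H$ in $G$ is not thick. It is quasi-isometric to the finitely generated group $N_G(H)/H$. This group contains no free group of rank two, so it has at most two ends~\cite{Sta}. It is therefore virtually $\Z^d$ with $d\le2$. As $H$ is almost normal, the quotient of $G$ by the core of $H$ is virtually abelian. Letting $g$ vary, we see that $G$ embeds in a finite product of virtually abelian groups.
\end{proof}

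\noindent For Theorem~\ref{thmA} we also need a counting lemma.

\begin{lem}\label{lem:count}
Let $\Lambda_1,\dots,\Lambda_r$ be subgroups of a group $T$. Suppose that a finite set $F\subseteq T$ meets every conjugate of every $\Lambda_i$ in at least $2r$ elements. Then there is a finite set $E\subseteq T$ with $\sum_i\#(E\Lambda_i/\Lambda_i)<\#E$.
\end{lem}
\begin{proof}
We may assume $r\ge1$. Let $f_1,\dots,f_n$ be independent and uniformly distributed in $F$, and let $\mu$ be the law of $f=f_n\cdots f_1$. Fix $\Lambda=\Lambda_i$. Call the index $j$ \emph{silent} if $f_j$ fixes the coset $f_{j-1}\cdots f_1\Lambda$. The probability that no index is silent is at most $(1-1/\#F)^n$.

Condition on $j$ being the first silent index, and on all factors other than $f_j$. Then $f$ is uniformly distributed on at least $2r$ elements of a single coset of $\Lambda$. Choosing in each coset $\Omega$ a point where $\mu$ is maximal, we obtain
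\[\sum_{\Omega\in T/\Lambda}\max_\Omega\mu=\mathbb P(f\text{ is a chosen point})\le\frac1{2r}+\Bigl(1-\frac1{\#F}\Bigr)^n<\frac1r\]
for $n$ large. Put $E_\theta=\{x:\mu(x)>\theta\}$. The left-hand side equals $\int_0^1\#(E_\theta\Lambda/\Lambda)\,d\theta$, while $\int_0^1\#E_\theta\,d\theta=1$. Summing over $i$ shows that some $E_\theta$ has the required property.
\end{proof}

\begin{thm}\label{thm:wreath}
If $C\neq1$ and $T$ has a one-ended subgroup, then $C\wr T$ is not co-context-free.
\end{thm}
\begin{proof}
Suppose that it is. Passing to a finitely generated subgroup, we may assume that $T$ is one-ended and that $C$ is $\Z$ or has prime order. Then $G=C\wr T=B\rtimes T$, where $B$ is the additive group of the group ring $C[T]$, and conjugation by $T$ is left multiplication. The group $T$ is infinite and co-context-free, so by Theorem~\ref{thm:growth} it has an element $t$ of infinite order. Choose $\Sigma$ containing $t$, and use the notation of~\S\ref{ss:dynamics}.

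Let $G$ act on the right on
\[X=\bigsqcup_{P\in\Y}P^\times\backslash G.\]
To a point $y=P^\times g$ we attach the ample monoid $P_y=P^g$, whose group of units is the stabilizer of $y$. The action is faithful by Lemma~\ref{lem:ample}(i). We shall find a non-zero element of $B$ that acts trivially.

Call the $B$-orbits \emph{fibres}; they are permuted by $G$. The stabilizer $B_y$ of $y$ in $B$ depends only on the fibre of $y$. For $x\in T$ and $b\in B$ we have $xb\in B_y$ if and only if $b\in B_{yx}$. Taking commutators, we also see that
\begin{equation}\label{eq:blind}
\text{if $x\in T$ fixes the fibre of $y$ pointwise, then $(x-1)B\subseteq B_y$.}
\end{equation}

\emph{Step 1: an element fixing the attractors and repellers.}
Let $L$ be the union of an attractor or a repeller, and suppose that $L$ is not elliptic. The group $C[t^{\pm p}]\rtimes\langle t^p\rangle\cong C\wr\Z$ is one-ended, so by Corollary~\ref{cor:infinite} it has a non-trivial element $(b,t^{pa})$ in $L^\times$. Here $b\neq0$, since $L$ is not elliptic. As $t^p$ normalizes $L^\times$, the commutator $(t^p-1)b$ lies in $L^\times$, and $L^\times\cap C[t^{\pm p}]$ is a non-zero ideal of the domain $C[t^{\pm p}]$. Choose $b_0\neq0$ in the intersection of these finitely many ideals.

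\emph{Step 2: elements supported near the repellers.}
For a positive multiple $N$ of $p$, call $y\in X$ \emph{$N$-quiet} if $yt^N=y$, or if $t^{Nj}b_0\in B_y$ for all $j\ge1$. This property persists when $N$ is replaced by a multiple. We claim:
\begin{equation}\label{eq:quiet}
\text{if $Q$ is elliptic or attracted, then for some $N$ all $y$ with $P_y\supseteq Q$ are $N$-quiet.}
\end{equation}
This is clear if $Q$ is elliptic. Otherwise $Q$ contains a term $A_h$ of an attractor with non-elliptic union. For all large $j$ we have $b_0\in A_{h+j}^\times$, and $A_{h+j}\subseteq P_{yt^{pj}}$ gives $t^{pj}b_0\in B_y$. This proves~\eqref{eq:quiet}.

From now on, ``repeller'' means a repeller with non-elliptic union. Choose $h_0\ge1$ such that $b_0\in R_{h_0}^\times$ for all repellers, and let $h\ge h_0$. By Proposition~\ref{prop:forced}(ii), the forced family of Proposition~\ref{prop:northsouth} has a finite subset such that every ample monoid contains one of its members. So~\eqref{eq:quiet} gives an $N_h$ such that
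\begin{equation}\label{eq:dichotomy}
\text{every $y\in X$ is $N_h$-quiet, or has $P_y\supseteq R_h$ for some repeller $R$.}
\end{equation}
We take $N_h$ divisible by $h!$. Writing $N=N_h$, put
\[b_h=(t^N-1)t^Nb_0\neq0,\]
and call a fibre \emph{$h$-lit} if $b_h$ acts non-trivially on it. We claim:
\begin{equation}\label{eq:lit}
\text{an $h$-lit fibre is not preserved by $t^{N_h}$, and contains no $N_h$-quiet point.}
\end{equation}
Suppose that $t^N$ preserves a fibre. If it fixes the fibre pointwise, then the fibre is not lit, by~\eqref{eq:blind}. Otherwise the fibre contains a point $y$ moved by $t^N$, and~\eqref{eq:dichotomy} gives $t^Nb_0\in B_y$ or $b_0\in B_y$. Since $t^NB_y=B_y$, we get $b_h\in B_y$, and again the fibre is not lit. Finally, if $y$ is $N$-quiet, then $t^N$ preserves its fibre or $b_h\in B_y$. This proves~\eqref{eq:lit}.

\emph{Step 3: repellers that share a fibre are commensurable.}
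The \emph{type} of an $h$-lit fibre is the set $I$ of repellers $R$ such that $P_y\supseteq R_h$ for some point $y$ of the fibre. By~\eqref{eq:dichotomy} and~\eqref{eq:lit}, every point $y$ of the fibre has $P_y\supseteq R_h$ for some $R\in I$. Call $I$ \emph{persistent} if it is the type of an $h$-lit fibre for infinitely many $h$. There are finitely many repellers, so for large $h$ all types that occur are persistent.

Let $I$ be persistent, and let $R,R'\in I$ have unions $L,L'$. Any given element of $L^\times$ or $L'^\times$ is a unit of $R_h$ or $R'_h$ for large $h$. It then fixes a point of every $h$-lit fibre of type $I$, and so preserves that fibre.

Let $g\in L'^\times$. For arbitrarily large $h$ there is an $h$-lit fibre containing a point $y$ with $P_y\supseteq R_h$, and also containing $yg$. Here $P_{yg}\supseteq R_h^g$. By~\eqref{eq:quiet} and~\eqref{eq:lit}, no term of the chain $(R_h^g)$ can be elliptic or attracted. Proposition~\ref{prop:lines} now shows that $L'^\times$ meets only finitely many double cosets $L^\times g\langle t\rangle$.

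Suppose that $g,g'\in L'^\times$ satisfy $g'=ugt^a$ with $u\in L^\times$. Then $t^a$ preserves the $h$-lit fibres of type $I$ for large $h$, and~\eqref{eq:lit} forces $a=0$. So $L'^\times$ meets only finitely many cosets $L^\times g$. It follows that
\[\Lambda_I=T\cap\bigcap_{R\in I}\Bigl(\bigcup_hR_h\Bigr)^\times\]
has finite index in $T\cap L'^\times$.

\emph{Step 4: an element acting trivially.}
All conjugates of $L'$ are ample. By Corollary~\ref{cor:infinite} there are finite sets $F_0\subseteq T$ that meet all $T$-conjugates of the groups $T\cap L'^\times$ in as many elements as we like. By Step 3 and the pigeonhole principle, the sets $F_0^{-1}F_0$ have the same property for the groups $\Lambda_I$. So Lemma~\ref{lem:count} applies to the subgroups $\Lambda_I$ with $I$ persistent, and gives a finite set $E$. A homogeneous linear system over $C$ with fewer equations than unknowns has a non-zero solution. Hence there is
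\[0\neq\alpha=\sum_{x\in E}\alpha_xx\in C[T]\]
whose coefficients sum to zero on every coset $x\Lambda_I$, for every persistent $I$.

Take $h$ so large that all types of $h$-lit fibres are persistent, and that $E^{-1}E\cap\Lambda_I\subseteq R_h^\times$ for all persistent $I$ and all $R\in I$. Then $E^{-1}E\cap\Lambda_I$ fixes pointwise every $h$-lit fibre of type $I$.

Let $y\in X$. We show that $\alpha b_h=\sum_x\alpha_x\,xb_h$ lies in $B_y$. If the fibre of $yx$ is not $h$-lit, then $xb_h\in B_y$. If it is $h$-lit of type $I$, then every $x'\in E\cap x\Lambda_I$ satisfies $yx'=yx$, and $x'b_h\equiv xb_h$ modulo $B_y$ by~\eqref{eq:blind}. These sets $E\cap x\Lambda_I$ therefore partition the remaining indices. On each of them the terms $x'b_h$ agree modulo $B_y$ and the coefficients sum to zero. Thus $\alpha b_h\in B_y$.

So $\alpha b_h$ acts trivially on $X$. But $C[T]$ is a free right module over the domain $C[t^{\pm1}]$, and $b_h$ is a non-zero element of this domain. Hence $\alpha b_h\neq0$, which contradicts faithfulness.
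\end{proof}

It remains to deduce the corollaries stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{corC}]
The ``if'' direction is proved in~\cite{HRRT}. Conversely, let $C\wr T$ be co-context-free. It is finitely generated, so $C$ is a finitely generated subgroup and is co-context-free. By Theorem~\ref{thm:wreath}, $T$ has no one-ended subgroup. Being accessible, it is the fundamental group of a finite graph of finite groups, and is therefore virtually free.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
The embedding for virtually free $T$ is given in~\cite{BB}. Conversely, finitely generated subgroups of $V$ are co-context-free~\cite{LS}, so Corollary~\ref{corC} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corE}]
A finitely generated virtually abelian group has polynomial growth, and a free subsemigroup of rank two forces exponential growth. Apply Theorem~\ref{thm:growth}.
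\end{proof}

\end{document}
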